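\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cco}{\overline{\operatorname{co}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\hK}{\widehat K}

\begin{document}

\title{On fixed point theorems and dentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a left reversible semigroup of nonexpansive maps on a weakly compact convex subset of a Banach space with the Radon--Nikod\'ym property has a common fixed point. In particular, every group of isometries of a bounded closed convex subset of a reflexive space fixes a point. Normal structure is not assumed, and the maps need not be affine, weakly continuous or commuting. The proof combines the fragmentability of weakly compact sets with the dentability of a set of difference quotients. The same argument gives a left invariant mean on $WAP(S)$ for every left reversible semitopological semigroup $S$, which settles a question recorded by Lau and Zhang. We end with a fixed point free surjective isometry of a weakly compact convex subset of $L^1$.
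\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a semigroup $S$ acts on a nonempty subset $Q$ of a real Banach space $V$. We call $Q$ a \emph{nonexpansive $S$-system} if
$$
\|sx-sy\|\le\|x-y\|\qquad \forall s\in S,\ \ \forall x,y\in Q .
$$
A \emph{fixed point} is a point fixed by all of $S$, and $\Fix(S)$ is the set of such points. A \emph{semitopological} semigroup is one with a Hausdorff topology for which multiplication is separately continuous. It is \emph{left reversible} if $\overline{sS}\cap\overline{tS}\ne\emptyset$ for all $s,t\in S$. All groups, all commutative semigroups and all discrete left amenable semigroups are left reversible. We say that the system is \emph{continuous} if the orbit maps $s\mapsto sx$ are norm continuous. For discrete $S$ this is no restriction.

The basic result about such systems is the following theorem of Lim \cite{Lim}. Recall that $Q$ has \emph{normal structure} if every bounded convex $A\subset Q$ with more than one point lies in a ball centered in $A$ of radius less than $\diam A$.

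\begin{thm}\label{Lim}
\emph{(Lim)} Let $S$ be a left reversible semitopological semigroup and $Q$ a weakly compact convex continuous nonexpansive $S$-system. If $Q$ has normal structure then it contains a fixed point.
\end{thm}

For groups of isometries this goes back to Brodskii and Milman \cite{BM}, and for a single map to Kirk \cite{Kirk}. Lau and Takahashi \cite{LT} proved a version for amenable semigroups. The surveys \cite{Lau,LZ-survey} describe the later work on Banach spaces in which the conclusion holds.

The problem which concerns us is whether normal structure can be omitted from Theorem \ref{Lim} when $V$ is reflexive. For a single map this is Kirk's well known problem. Maurey solved it for an isometry in a superreflexive space (see \cite{Maurey,ELOS}), and a full solution appeared in a recent preprint of OpenAI \cite{OAI}.

\begin{thm}\label{OAI}
\emph{(OpenAI)} Every nonexpansive self-map of a nonempty bounded closed convex subset of a reflexive Banach space has a fixed point.
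\end{thm}

An extension to weakly compact convex sets in spaces with the Radon--Nikod\'ym property (RNP) is presented by Tanaka \cite{Tanaka}; see also \cite[Section 6]{Barroso}. By a theorem of Bruck \cite{Bruck} these results pass to commuting families. The noncommutative case requires something else. Bruck's argument needs each map to preserve the fixed points of the others, while the proof of Theorem \ref{OAI} is built on resolvents and approximate fixed points, which are not available for a general group.

A second line of results starts from Ryll-Nardzewski's theorem \cite{Ryll} on affine actions. It has nonlinear versions due to Hsu \cite{Hsu}, Lau and Zhang \cite{LZ} and Wi\'snicki \cite{W1,W2}. All of these assume that the maps are weakly continuous. This can fail even for a surjective isometry (Example \ref{ex}).

In Section \ref{Sec-fp} we solve the problem. Theorem \ref{main} asserts that \emph{if $V$ has the RNP, in particular if $V$ is reflexive, then Theorem \ref{Lim} holds without normal structure}. The proof does not use Theorem \ref{OAI}, and so it also gives a short proof of that theorem.

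We attach to a minimal closed convex invariant set $K$ a bounded convex set $D$ of difference quotients, and show that every slice of $D$ has diameter at least $\frac12\diam K$. As in the proof of Ryll-Nardzewski's theorem by Namioka and Asplund \cite{NA}, a small slice then forces $K$ to be a point. The main difficulty is that each element of $S$ comes with its own set of points at which our estimates apply, and these sets are not known to intersect. Here we use the idea behind the lifting lemma of Glasner and Megrelishvili \cite[Lemma 1.2]{GM}, who trace it to Veech and Hansel--Troallic: fragmentability provides a small open piece of a minimal set, and minimality prevents this piece from being avoided. See Lemma \ref{lifting}.

Some other ingredients have earlier sources. Lemma \ref{diametral} is a semigroup form of the Goebel--Karlovitz lemma \cite{Goebel,Karlovitz}, based on asymptotic radii as in \cite{Lim}. In Lemma \ref{splitting} points are chosen one after another, before their convex coefficients are known, and are then substituted one at a time with summable errors. This device is used in \cite{OAI} at every node of an infinite tree. The invariance of $D$ (Lemma \ref{D}) allows us to use it only once.

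In Section \ref{Sec-WAP} we turn to affine actions, where nothing need be assumed about $V$. We deduce that the algebra $WAP(S)$ of weakly almost periodic functions on a left reversible semitopological semigroup has a left invariant mean (Theorem \ref{WAP}). This is due to Ryll-Nardzewski for groups and to Hsu \cite{Hsu} for discrete semigroups. For metrizable $S$ a mean on the smaller algebra $WAP(S)\cap LUC(S)$ was obtained in \cite{LZ}. The general case is listed as unknown in \cite[Section 3]{LZ-survey}.

In Section \ref{Sec-L1} we show that the hypothesis on $V$ cannot be dropped from Theorem \ref{main}, even for a cyclic group.

\section{A fixed point theorem without normal structure}\label{Sec-fp}

\subsection{Fragmentability and covering sets}

A \emph{slice} of a nonempty bounded set $D\subset V$ is a set of the form
$$
\{v\in D:\ f(v)>\sup f(D)-\alpha\},\qquad f\in V^*,\ \|f\|=1,\ \alpha>0 .
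$$
The set $D$ is \emph{dentable} if it has slices of arbitrarily small diameter. We rely on the following standard facts.

\begin{lem}\label{facts}
\begin{enumerate}
\item \cite{Namioka} Weakly compact sets are fragmented by the norm. That is, if $X\subset V$ is nonempty and weakly compact and $\delta>0$, then some nonempty relatively weakly open subset of $X$ has diameter at most $\delta$.
\item \cite{Bourgin} $V$ has the RNP iff every nonempty bounded closed convex subset of $V$ is dentable.
\item \cite{Bourgin} Every nonempty weakly compact convex subset of a Banach space is dentable. In particular reflexive spaces have the RNP.
\end{enumerate}
\end{lem}

The next lemma is our substitute for \cite[Lemma 1.2]{GM}. A minimal set meeting all members of a given family takes the place of the minimal subsystem.

\begin{lem}\label{lifting}
Let $\mathcal C$ be a nonempty family of nonempty weakly closed subsets of a weakly compact set $K\subset V$, and let $\delta>0$. Then there are $C_0\in\mathcal C$ and $y\in C_0$ such that every $C\in\mathcal C$ with $C\subset C_0$ contains a point $y'$ with $\|y-y'\|\le\delta$.
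\end{lem}

\begin{proof}
By compactness and Zorn's lemma there is a minimal weakly closed set $X\subset K$ which meets every member of $\mathcal C$. Let $O\subset X$ be a nonempty relatively weakly open set of diameter at most $\delta$. By minimality $X\setminus O$ misses some $C_0\in\mathcal C$. Hence $\emptyset\ne X\cap C\subset O$ for every $C\in\mathcal C$ contained in $C_0$. Any $y\in X\cap C_0$ will do.
\end{proof}

Let $K$ be a weakly compact convex nonexpansive $S$-system. Since $S$ need not act continuously in the weak topology, we pass to the \emph{Samuel compactification} $\hK$ of the metric space $K$. This is the Gelfand space of the algebra of bounded norm uniformly continuous functions on $K$. It contains $K$ as a dense subspace, and every function in the algebra has a continuous extension to $\hK$, which we denote by the same symbol. For example, if $d(x,z)=\|x-z\|$, then $d(\omega,z)$ is defined for $\omega\in\hK$ and $z\in K$.

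The action of $S$ extends to an action on $\hK$ by continuous maps, and $s\hK$ is the closure of $sK$ in $\hK$. Linear functionals are bounded and uniformly continuous on the weakly compact set $K$. Therefore the identity map of $K$ extends to a continuous map
$$
\pi:\hK\to(K,\text{weak}).
$$
In general $\pi$ does not commute with the action.

\begin{defin}
A \emph{covering set} for $K$ is a nonempty closed set $M\subset\hK$ such that $M\subset sM$ for every $s\in S$.
\end{defin}

\begin{lem}\label{covering}
Each of the following conditions implies that $K$ has a covering set.
\begin{enumerate}
\item For all $s,t\in S$ there is $u\in S$ with $uK\subset\overline{sK}\cap\overline{tK}$ (norm closures).
\item $\hK$ carries an $S$-invariant Radon probability measure.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The compact sets $t\hK$, $t\in S$, are directed downward, so $M=\bigcap_t t\hK$ is nonempty. Let $\omega\in M$ and $s\in S$. For each $t$ we have $\omega\in st\hK$, so the compact set $s^{-1}(\omega)\cap t\hK$ is nonempty. These sets are again directed downward. Hence $s^{-1}(\omega)$ meets $M$.

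(2) Let $M$ be the support of an invariant measure $\mu$. The set $sM$ is closed and $\mu(sM)=\mu(s^{-1}(sM))=1$. Thus $M\subset sM$.
\end{proof}

\subsection{Difference quotients on a minimal set}\label{s:min}

Throughout this subsection $K$ is a weakly compact convex nonexpansive $S$-system which has a covering set. We also assume that $K$ is \emph{minimal}, meaning that it has no proper nonempty closed convex invariant subset. We write $S^1$ for $S$ with an adjoined unit, which acts as the identity map.

Call a bounded symmetric function $\rho:K\times K\to[0,\infty)$ \emph{admissible} if it is convex and $1$-Lipschitz in each variable, and $\rho(sx,sy)\le\rho(x,y)$ for all $s\in S$ and $x,y\in K$. The norm distance $d$ is admissible.

\begin{lem}\label{constant}
If $\rho$ is admissible and $M$ is a covering set, then the function
$R(z)=\max_{\omega\in M}\rho(\omega,z)$ is constant on $K$.
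\end{lem}

\begin{proof}
Since $K$ is dense in $\hK$, every function $\rho(\omega,\cdot)$ is convex and $1$-Lipschitz, and $\rho(s\omega,sz)\le\rho(\omega,z)$. So $R$ is convex and continuous. From $M\subset sM$ we get
$$
R(sz)\le\max_{\omega\in M}\rho(s\omega,sz)\le R(z).
$$
Thus every nonempty sublevel set of $R$ is closed, convex and invariant, and so equals $K$.
\end{proof}

\begin{lem}\label{diametral}
There are a covering set $M$ and a number $r\ge\frac12\diam K$ such that
\begin{equation}\label{e:diam}
d(\omega,z)=r\qquad\forall\omega\in M,\ \ \forall z\in K .
\end{equation}
\end{lem}

\begin{proof}
Let $N$ be a covering set and let $r$ be the constant value of $\max_{\omega\in N}d(\omega,z)$. The triangle inequality gives $\diam K\le 2r$. Let $M$ be the closed set of those $\omega\in N$ for which $d(\omega,z)=r$ for all $z\in K$.

Given $z_1,\dots,z_n\in K$ with average $b$, choose $\omega\in N$ with $d(\omega,b)=r$. As $d(\omega,\cdot)$ is convex and bounded by $r$, we have $d(\omega,z_i)=r$ for all $i$. By compactness $M\ne\emptyset$.

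Let $\omega\in M$ and $s\in S$, and write $\omega=s\omega'$ with $\omega'\in N$. Then $r\ge d(\omega',z)\ge d(\omega,sz)=r$ for all $z\in K$. So $\omega'\in M$, and $M$ is a covering set.
\end{proof}

We fix such $M$ and $r$. For a finite, possibly empty, sequence $\sigma=(s_1,\dots,s_k)$ in $S$ put
$$
M(\sigma)=\{\omega\in M:\ s_j\cdots s_1\omega\in M\ \text{ for } 1\le j\le k\}.
$$
This set is closed. It is nonempty, because we can start from any point of $M$ and take successive preimages in $M$ under $s_k,\dots,s_1$. If $\sigma'$ \emph{extends} $\sigma$, that is, if $\sigma$ is an initial segment of $\sigma'$, then $M(\sigma')\subset M(\sigma)$.

The \emph{homothety} with center $a\in K$ and ratio $\lambda\in(0,1]$ is the self-map $x\mapsto\lambda x+(1-\lambda)a$ of $K$. A \emph{word} $h$ is a finite, possibly empty, formal product of homotheties and elements of $S$. It acts on $K$ by composition, the rightmost letter first. We use the following notation:
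\begin{itemize}
\item $w(h)\in(0,1]$ is the product of the ratios of the homotheties in $h$;
\item $\sigma(h)=(s_1,\dots,s_k)$ lists the letters of $h$ which belong to $S$, in the order in which they are applied;
\item $\bar h=s_k\cdots s_1\in S^1$.
\end{itemize}
The \emph{difference quotients} of the system are the vectors
$$
\Delta_h(y,x)=\frac{hy-hx}{w(h)},\qquad x,y\in K .
$$
Since $h$ is $w(h)$-Lipschitz, $\|\Delta_h(y,x)\|\le\|y-x\|$ and $\Delta_h$ is $1$-Lipschitz in each variable. Also $\Delta_h(sy,sx)=\Delta_{hs}(y,x)$ for $s\in S$.

\begin{lem}\label{telescope}
Let $h$ be a word, let $x,p_1,\dots,p_N\in K$, and let $\lambda_1,\dots,\lambda_N\ge0$ have sum $1$. Then
$$
\Delta_h\Big(\sum_n\lambda_np_n,\ x\Big)=\sum_{n:\,\lambda_n>0}\lambda_n\,\Delta_{hc_n}(p_n,x),
$$
where $c_n$ is a homothety with ratio $\lambda_n$ and center in $\co\{x,p_1,\dots,p_{n-1}\}$.
\end{lem}

\begin{proof}
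Put $z_n=\sum_{j\le n}\lambda_jp_j+\sum_{j>n}\lambda_jx$ for $0\le n\le N$. If $\lambda_n=0$ then $z_n=z_{n-1}$. Otherwise choose $a_n\in\co\{x,p_1,\dots,p_{n-1}\}$ with
$$
(1-\lambda_n)a_n=\sum_{j<n}\lambda_jp_j+\sum_{j>n}\lambda_jx ,
$$
and let $c_n$ have center $a_n$ and ratio $\lambda_n$. Then $c_np_n=z_n$ and $c_nx=z_{n-1}$, so $\Delta_h(z_n,z_{n-1})=\lambda_n\Delta_{hc_n}(p_n,x)$. Now sum over $n$.
\end{proof}

For a nonempty closed convex set $D=-D\subset V$ define
$$
\rho_D(y,x)=\sup_h\ \dist\big(\Delta_h(y,x),D\big),
$$
where $h$ runs over all words. This function is admissible. Indeed, convexity follows from Lemma \ref{telescope} and the convexity of $\dist(\cdot,D)$, and the other requirements follow from the properties of $\Delta_h$ noted above.

For $t\in S^1$ and $y\in\pi(M)$ consider the bounded set
$$
D(t,y)=\cco\,\{\pm\Delta_h(ty,tx):\ x\in K,\ h\text{ a word}\}.
$$

\begin{lem}\label{D}
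The set $D=D(t,y)$ does not depend on $t\in S^1$ or on $y\in\pi(M)$. Moreover
\begin{equation}\label{e:zero}
\rho_D(\omega,x)=0\qquad\forall\omega\in M,\ \ \forall x\in K .
\end{equation}
\end{lem}

\begin{proof}
Fix $t$ and $y$ and let $D=D(t,y)$. The function $\rho_D(\cdot,ty)$ vanishes on $tK$, hence on its closure $t\hK$, which contains $M$. So the constant in Lemma \ref{constant} is zero for $\rho_D$. This is \eqref{e:zero}.

Now let $t'\in S^1$ and $y'=\pi(\omega)$ with $\omega\in M$. Take a net $p_i\in K$ converging to $\omega$. Then $p_i\to y'$ weakly. For each $x\in K$ the function $\rho_D(\cdot,x)$ is convex and norm continuous, hence weakly lower semicontinuous on $K$. Therefore
$$
\rho_D(y',x)\le\lim_i\rho_D(p_i,x)=\rho_D(\omega,x)=0 .
$$
It follows that $\rho_D(t'y',t'x)=0$ for all $x$, which means that $D(t',y')\subset D(t,y)$. The two pairs can be interchanged.
\end{proof}

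From now on $D$ denotes this set. We show next that certain difference quotients can be approximated by averages of distant points of $D$.

\begin{lem}\label{splitting}
Let $h$ be a word, $x\in K$, $y\in\pi(M(\sigma(h)))$ and $e=\Delta_h(y,x)$. Then $e\in D$, and whenever $0<r'<r$,
$$
e\in\cco\,\{v\in D:\ \|v-e\|\ge r'\}.
$$
\end{lem}

\begin{proof}
We have $e\in D(1,y)=D$. Write $\sigma(h)=(s_1,\dots,s_k)$ and $y=\pi(\omega)$ with $\omega\in M(\sigma(h))$.

\smallskip
\noindent\emph{Step 1. Let $A\subset K$ be a norm compact convex set containing $x$, and let $\eta>0$. There is a neighborhood $U$ of $\omega$ with the following property. If $p\in U\cap K$ and $c$ is a homothety with center in $A$ and any ratio $\lambda$, then $v=\Delta_{hc}(p,x)$ satisfies}
\begin{equation}\label{e:step1}
\dist(v,D)<\eta,\qquad \lambda\,(r-\|v-e\|)\le\frac{4\eta}{w(h)} .
\end{equation}

Let $Z\subset K$ be the union of $A$, of $\cco\,h(A\cup\{y\})$, and of the finite set of centers of the homotheties in $h$. It is norm compact. The points $s_j\cdots s_1\omega$, $0\le j\le k$, lie in $M$. Using \eqref{e:diam} at the points of a finite $\eta/2$-net of $Z$, and \eqref{e:zero}, we find a neighborhood $U$ of $\omega$ such that all $p\in U\cap K$ satisfy $\rho_D(p,x)<\eta$ and
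\begin{equation}\label{e:near}
r-\eta\le\|s_j\cdots s_1p-z\|\le r+\eta\qquad(z\in Z,\ 0\le j\le k).
\end{equation}
The first inequality in \eqref{e:step1} is then immediate.

Let $g$ be the word formed by some number of rightmost letters of $hc$. We claim that
\begin{equation}\label{e:follow}
\|gp-\bar gp\|\le(1-w(g))(r+\eta).
\end{equation}
This is trivial for the empty word. It is preserved when the next letter belongs to $S$, by nonexpansiveness. If the next letter is a homothety with ratio $\beta$ and center $a$, then $a\in Z$, and \eqref{e:near} gives
\begin{align*}
\|\beta\, gp+(1-\beta)a-\bar gp\|
&\le\beta(1-w(g))(r+\eta)+(1-\beta)(r+\eta)\\
&=(1-\beta w(g))(r+\eta).
\end{align*}
So \eqref{e:follow} holds by induction.

Put $\theta=w(hc)=\lambda w(h)$, $q=\bar hp$ and $b=(hcx+\lambda hy)/(1+\lambda)$. Since $x$ and $cx$ lie in $A$, both $hx$ and $b$ lie in $Z$. We have
\begin{align*}
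\theta(v-e)&=hcp-hcx-\lambda(hy-hx)\\
&=(hcp-q)+\lambda(hx-q)-(1+\lambda)(b-q).
\end{align*}
By \eqref{e:near}, and \eqref{e:follow} with $g=hc$,
$$
\theta\|v-e\|\ge(1+\lambda)(r-\eta)-(1-\theta)(r+\eta)-\lambda(r+\eta)\ge\theta r-4\eta .
$$
Dividing by $w(h)$ we obtain the second inequality in \eqref{e:step1}.

\smallskip
\noindent\emph{Step 2. Choice of points.}
Fix $\eps>0$. We choose points $p_1,p_2,\ldots\in K$ and norm one functionals $f_1,f_2,\dots$ as follows. At stage $n$, let $U_n$ be given by Step 1 for
$$
A=\co\{x,p_1,\dots,p_{n-1}\},\qquad \eta=2^{-n-2}\,w(h)\,\eps .
$$
Since $\pi$ is continuous, $\pi(\omega)=y$ and $K$ is dense in $\hK$, there is $p_n\in U_n\cap K$ with $f_j(p_n-y)<\eps/2$ for all $j<n$. If $\dist(y,\co\{p_1,\dots,p_n\})<\eps$ we stop. Otherwise the Hahn--Banach theorem provides $f_n$ with $f_n(p_j-y)\ge\eps$ for all $j\le n$.

The process stops. If it did not, a weak cluster point $p$ of $(p_n)$ would satisfy $f_j(p-y)\le\eps/2$ for all $j$. By Mazur's theorem there would be $N$ and $p'\in\co\{p_1,\dots,p_N\}$ with $\|p-p'\|<\eps/2$. This contradicts $f_N(p'-y)\ge\eps$.

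\smallskip
\noindent\emph{Step 3. Conclusion.}
We now have a convex combination with $\|\sum_n\lambda_np_n-y\|<\eps$. Apply Lemma \ref{telescope}, and for $\lambda_n>0$ put $v_n=\Delta_{hc_n}(p_n,x)$. All sums below are over these $n$. We have $\|\sum\lambda_nv_n-e\|<\eps$, and by \eqref{e:step1}
$$
\dist(v_n,D)<\eps,\qquad\lambda_n(r-\|v_n-e\|)\le2^{-n}\eps .
$$
Choose $v_n'\in D$ with $\|v_n-v_n'\|<\eps$. Then
$$
\Big\|\sum\lambda_nv'_n-e\Big\|<2\eps,\qquad
\sum\lambda_n\max\{r-\|v'_n-e\|,0\}\le2\eps .
$$
So the indices with $\|v_n'-e\|<r'$ have total weight at most $2\eps/(r-r')$, which is less than $1$ for small $\eps$. Discarding them and renormalizing moves the convex combination by at most $2\eps\diam D/(r-r')$. As $\eps$ was arbitrary, the lemma follows.
\end{proof}

In Lemma \ref{splitting} the point $y$ depends on the word $h$, whereas to reach a given slice of $D$ we have to choose $h$ after $y$. Lemma \ref{lifting} removes this circularity.

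\begin{prop}\label{slices}
Every slice of $D$ has diameter at least $r$. In particular, if $D$ is dentable then $K$ is a single point.
\end{prop}

\begin{proof}
Consider a slice $\{v\in D: f(v)>m-\alpha\}$, where $\|f\|=1$ and $m=\sup f(D)$. Apply Lemma \ref{lifting}, with $\delta=\alpha/2$, to the family of all sets $\pi(M(\sigma))$. We get $\sigma_0=(s_1,\dots,s_k)$ and $y\in\pi(M)$ such that for every $\sigma$ extending $\sigma_0$ the set $\pi(M(\sigma))$ has a point within $\delta$ of $y$.

Let $t=s_k\cdots s_1$. By Lemma \ref{D}, $D=D(t,y)$. Hence there are a word $g$ and a point $x\in K$ with $|f(\Delta_g(ty,tx))|>m-\delta$. Let $h$ be the word obtained by appending the $k$ letters $s_k,\dots,s_1$ to the right of $g$. Then $\Delta_g(ty,tx)=\Delta_h(y,x)$, and $\sigma(h)$ extends $\sigma_0$. Choose $y'\in\pi(M(\sigma(h)))$ with $\|y-y'\|\le\delta$ and put $e=\Delta_h(y',x)\in D$. Then $|f(e)|>m-\alpha$.

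Since $D=-D$, replacing $f$ by $-f$ only reflects the slice. So we may assume that $e$ lies in the slice. By Lemma \ref{splitting}, whenever $0<r'<r$ the slice also contains a point $v$ with $\|v-e\|\ge r'$. This proves the first assertion. The second follows from $\diam K\le2r$.
\end{proof}

\subsection{Fixed point theorems}

Words and difference quotients make sense for any bounded convex nonexpansive $S$-system $Q$. Let $\Delta(Q)$ be the closed convex hull of all its difference quotients. This is a symmetric subset of the ball of radius $\diam Q$ about the origin.

\begin{thm}\label{general}
Let $Q$ be a weakly compact convex nonexpansive $S$-system in a Banach space. Suppose that
\begin{enumerate}
\item every nonempty closed convex invariant subset of $Q$ has a covering set;
\item every nonempty closed convex subset of $\Delta(Q)$ is dentable.
\end{enumerate}
Then $Q$ contains a fixed point, and there is a nonexpansive retraction of $Q$ onto $\Fix(S)$.
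\end{thm}

\begin{proof}
By weak compactness and Zorn's lemma, every nonempty closed convex invariant subset of $Q$ contains a minimal one, $K$. The set $D$ attached to $K$ in Subsection \ref{s:min} lies in $\Delta(Q)$, so it is dentable. By Proposition \ref{slices}, $K$ consists of one point, which is fixed.

For the retraction we follow Bruck \cite{Bruck}. The nonexpansive maps $F:Q\to Q$ which are the identity on $\Fix(S)$ form a nonempty convex set. It is compact for pointwise weak convergence and stable under $F\mapsto s\circ F$, $s\in S$. Let $J$ be a minimal nonempty compact convex subset which is stable in this sense. For $x\in Q$ the set $\{Fx:F\in J\}$ is weakly compact, convex and invariant, so it contains a fixed point $z$. By minimality $\{F\in J: Fx=z\}=J$. Thus every $F\in J$ maps $Q$ into $\Fix(S)$.
\end{proof}

For a semitopological semigroup $S$, let $RUC(S)$ be the space of bounded continuous functions $\varphi$ on $S$ for which the map $s\mapsto\varphi(\,\cdot\,s)$ is continuous in the supremum norm. A mean $m$ on a translation invariant space of functions on $S$ is \emph{left invariant} if $m(\varphi(t\,\cdot\,))=m(\varphi)$ for all $\varphi$ and all $t\in S$. We can now state the main result.

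\begin{thm}\label{main}
Let $V$ be a Banach space with the RNP, for example a reflexive space. Let $S$ be a semitopological semigroup and $Q\subset V$ a weakly compact convex continuous nonexpansive $S$-system. Assume that either
\begin{enumerate}
\item $S$ is left reversible, or
\item $RUC(S)$ has a left invariant mean.
\end{enumerate}
Then $Q$ contains a fixed point, and $\Fix(S)$ is a nonexpansive retract of $Q$.
\end{thm}

\begin{proof}
The second hypothesis of Theorem \ref{general} holds by Lemma \ref{facts}.2. To check the first, let $K\subset Q$ be nonempty, closed, convex and invariant.

In case (1), given $s,t\in S$ take $u\in\overline{sS}\cap\overline{tS}$. For $x\in K$ the continuity of the orbit map gives $ux\in\overline{sSx}\subset\overline{sK}$, and likewise $ux\in\overline{tK}$. So Lemma \ref{covering}.1 applies.

In case (2), fix $x\in K$ and a left invariant mean $m$. For a bounded uniformly continuous function $F$ on $K$ put $\varphi_F(s)=F(sx)$. Since $\|tsx-ts'x\|\le\|sx-s'x\|$ for all $t$, we have $\varphi_F\in RUC(S)$. Also $\varphi_{F\circ t}=\varphi_F(t\,\cdot\,)$. Hence $F\mapsto m(\varphi_F)$ defines an invariant Radon probability measure on $\hK$, and Lemma \ref{covering}.2 applies.
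\end{proof}

\begin{cor}\label{cases}
\begin{enumerate}
\item Let $Q$ be a nonempty weakly compact convex subset of a space with the RNP. Then some point of $Q$ is fixed by every isometry of $Q$ onto itself.
\item Every commuting family of nonexpansive self-maps of such a set has a common fixed point \emph{(\cite{OAI,Tanaka} together with \cite{Bruck})}. This includes Theorem \ref{OAI}.
\item Let $S$ be left reversible and let $C$ be a closed convex, possibly unbounded, continuous nonexpansive $S$-system in a reflexive space. Then $C$ contains a fixed point iff it contains a bounded orbit.
\end{enumerate}
\end{cor}

\begin{proof}
(1) and (2). Discrete groups and discrete commutative semigroups are left reversible.

(3) Suppose that $Sx$ is bounded. As in the preceding proof, the sets $\overline{tSx}$, $t\in S$, are directed downward. Hence the function
$$
R(z)=\inf_{t\in S}\ \sup_{s\in S}\|tsx-z\|
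$$
is convex on $C$. It is $1$-Lipschitz, has bounded sublevel sets, and satisfies $R(sz)\le R(z)$. Apply Theorem \ref{main} to $Q=\{z\in C:R(z)\le R(x)\}$. The converse is trivial.
\end{proof}

\subsection{Semireflexive spaces}

A Hausdorff locally convex space is \emph{semireflexive} iff its bounded closed convex subsets are weakly compact. The reflexive case of Theorem \ref{main} carries over to these spaces.

\begin{cor}\label{lcs}
Let $E$ be a semireflexive space whose topology is given by a family $\mathcal N$ of seminorms, and let $Q\subset E$ be nonempty, bounded, closed and convex. Let $S$ be as in Theorem \ref{main}. Suppose that $S$ acts on $Q$ with continuous orbit maps, and that $\nu(sx-sy)\le\nu(x-y)$ for all $\nu\in\mathcal N$, $s\in S$ and $x,y\in Q$. Then $Q$ contains a fixed point.
\end{cor}

\begin{proof}
Let $K\subset Q$ be a minimal nonempty closed convex invariant set. For $\nu\in\mathcal N$ let $P$ be the canonical map of $E$ into the completion of the normed space $(E/\ker\nu,\nu)$. The action descends to $PK$, which becomes a weakly compact convex continuous nonexpansive $S$-system. The first hypothesis of Theorem \ref{general} holds for $PK$ by the proof of Theorem \ref{main}.

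The difference quotients of $K$ are bounded in every seminorm of $\mathcal N$, so their closed convex hull $B$ is weakly compact. Since $\Delta(PK)\subset PB$, the second hypothesis holds by Lemma \ref{facts}.3. Thus $PK$ has a fixed point $z$. The set $K\cap P^{-1}(z)$ is nonempty, closed, convex and invariant, so it equals $K$. Therefore $\nu$ vanishes on $K-K$. This holds for all $\nu\in\mathcal N$, and so $K$ is a point.
\end{proof}

\section{Left reversibility and invariant means}\label{Sec-WAP}

\subsection{Affine systems}

For an affine action the set $\Delta(Q)$ is weakly compact, and weak continuity of the orbit maps suffices.

\begin{prop}\label{affine}
Let $Q$ be a nonempty weakly compact convex subset of any Banach space. Suppose that a left reversible semitopological semigroup $S$ acts on $Q$ by affine nonexpansive maps, with weakly continuous orbit maps. Then $Q$ contains a fixed point.
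\end{prop}

\begin{proof}
We verify the hypotheses of Theorem \ref{general}. Let $K\subset Q$ be nonempty, closed, convex and invariant. Each set $sK$ is convex, so its weak and norm closures agree. Therefore $u\in\overline{sS}$ implies $uK\subset\overline{sK}$, and Lemma \ref{covering}.1 applies.

Next, $hy-hx=w(h)(\bar hy-\bar hx)$ for every word $h$ and all $x,y\in Q$. We argue by induction on the length of $h$. The identity is clearly preserved by applying a homothety. To see that it is preserved by applying an affine map $s$, write it as
$$
\frac{hy+w(h)\,\bar hx}{1+w(h)}=\frac{hx+w(h)\,\bar hy}{1+w(h)} .
$$
Hence $\Delta(Q)$ lies in the weakly compact convex set $Q-Q$, and Lemma \ref{facts}.3 applies.
\end{proof}

\subsection{Left amenability of $WAP(S)$}

For a function $\varphi$ on $S$ let $(R_s\varphi)(t)=\varphi(ts)$, so that $R_sR_u=R_{su}$. A bounded continuous real function $\varphi$ on $S$ is \emph{weakly almost periodic} if $\{R_s\varphi:s\in S\}$ is relatively weakly compact in $C_b(S)$. These functions form a closed translation invariant subalgebra $WAP(S)$ of $C_b(S)$ which contains the constants.

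\begin{thm}\label{WAP}
If $S$ is a left reversible semitopological semigroup then $WAP(S)$ has a left invariant mean.
\end{thm}

\begin{proof}
Let $\Phi=\{\varphi_1,\dots,\varphi_n\}\subset WAP(S)$. In the space $WAP(S)^n$, with the maximum norm, consider
$$
Q=\cco\,\{(R_s\varphi_1,\dots,R_s\varphi_n):\ s\in S\}.
$$
By Krein's theorem $Q$ is weakly compact. Right translation defines an affine nonexpansive action of $S$ on $Q$. The orbit maps are continuous for the topology of pointwise convergence on $S$. That topology is Hausdorff and coarser than the weak topology, so the two coincide on $Q$. By Proposition \ref{affine} there is a fixed point $(\psi_1,\dots,\psi_n)\in Q$.

We have $\psi_j(ts)=\psi_j(t)$ for all $s,t\in S$, so $\psi_j$ takes the value $\psi_j(t)$ on all of $\overline{tS}$. By left reversibility $\psi_j$ is constant. Given $\eps>0$, choose a convex combination $T$ of right translations with $\|T\varphi_j-\psi_j\|<\eps$ for all $j$. Fix $t_0\in S$ and define a mean by $m_{\Phi,\eps}(\varphi)=(T\varphi)(t_0)$. Then for all $t\in S$ and all $j$,
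$$
\big|m_{\Phi,\eps}(\varphi_j(t\,\cdot\,))-m_{\Phi,\eps}(\varphi_j)\big|
=\big|(T\varphi_j)(tt_0)-(T\varphi_j)(t_0)\big|<2\eps .
$$
Any weak$^*$ cluster point of the net $(m_{\Phi,\eps})$, as $\Phi$ increases and $\eps\to0$, is a left invariant mean.
\end{proof}

\begin{remark}
The converse of Theorem \ref{WAP} is false, even for discrete semigroups. Lau and Zhang \cite{LZ} showed that the monoid $S=\langle a,b,c\mid ab=ac=1\rangle$ is not left reversible although $WAP(S)$ has a left invariant mean.
\end{remark}

\section{Concerning isometries in $L^1$}\label{Sec-L1}

Alspach \cite{Alspach} used the baker's transformation to construct a fixed point free isometry of a weakly compact convex subset of $L^1[0,1]$ into itself. His map is not onto. In view of Ryll-Nardzewski's theorem one might therefore hope that Corollary \ref{cases}.1 holds in every Banach space. The following invertible variant of his construction shows that it does not.

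\begin{ex}\label{ex}
Every countably infinite group $G$ acts by surjective isometries, and without a fixed point, on some nonempty weakly compact convex subset of $L^1[0,1]$.
\end{ex}

\begin{proof}
Let $\mu$ be the product Lebesgue measure on $\Omega=[0,1]^G$. Singling out the coordinate at the identity of $G$, write $\Omega=[0,1]\times\Omega'$. The space $L^1(\Omega')$ is linearly isometric to $L^1[0,1]$.

Let $\mathcal F$ be the convex set of Borel functions $\Omega'\to[0,1]$ which depend on finitely many coordinates and are nonincreasing in each of them. Put
$$
Q=\Big\{f\in\overline{\mathcal F}:\ \int f=\tfrac12\Big\}\subset L^1(\Omega').
$$
This set contains the constant $\frac12$. It is closed, convex and uniformly bounded, hence weakly compact.

Let $\mathcal A$ be the family of Borel sets $A\subset\Omega$ which depend on finitely many coordinates and whose indicator functions are nonincreasing in each coordinate. Let $\overline{\mathcal A}$ be its closure in the measure algebra, with the metric $\mu(A\triangle B)$. For $f\in\overline{\mathcal F}$ put
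$$
Jf=\{(a,\xi)\in[0,1]\times\Omega':\ a<f(\xi)\}.
$$
Then $\mu(Jf)=\int f$ and $\mu(Jf\triangle Jf')=\|f-f'\|_1$. Clearly $J\mathcal F\subset\mathcal A$. Conversely, let $A\in\mathcal A$. Each section $\{a:(a,\xi)\in A\}$ is an initial interval of $[0,1]$. Its length $f(\xi)$ defines an element of $\mathcal F$, and $A=Jf$ up to a null set. By completeness, $J$ is an isometry of $\overline{\mathcal F}$ onto $\overline{\mathcal A}$. It takes $Q$ onto $\{A\in\overline{\mathcal A}:\mu(A)=\frac12\}$.

The Bernoulli action of $G$ on $\Omega$ permutes the coordinates, so it preserves $\mu$ and $\mathcal A$. Hence $g\cdot f=J^{-1}(g\,Jf)$ defines an action of $G$ on $Q$ by surjective isometries. A fixed point would give an invariant set of measure $\frac12$. There is no such set, because the Bernoulli action of an infinite group is ergodic.
\end{proof}

For $G=\mathbb Z$ we obtain a single surjective isometry of $Q$ without fixed points. By the Schauder--Tychonoff theorem it is not weakly continuous.

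\begin{remark}
There are spaces without the RNP, such as $c_0$ \cite{Maurey}, in which every nonexpansive self-map of a nonempty weakly compact convex set has a fixed point. Our results do not decide whether the conclusion of Theorem \ref{main} holds in all spaces with this property.
\end{remark}

\end{document}
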